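# Formality and classification of the Bae–Kim–Oh knot Floer algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae, Kim and Oh attach to a knot the wrapped Floer $A_\infty$ algebra of the conormal bundle of its boundary torus. They prove that a reduced version is formal for hyperbolic knots. We decide formality of the full algebra, over every coefficient ring, for every knot whose exterior is irreducible with incompressible boundary. The algebra is formal unless $2$ is not invertible and some nontrivial peripheral element is conjugate to its inverse. In that case it is not formal. For nontrivial knots in $S^3$ it is always formal, and exactly three algebras occur. We also disprove the conjecture of Bae, Kim and Oh relating Floer triangles to geodesic triangles.

## 1. Introduction

Let $K$ be a knot in a closed oriented 3-manifold $M$. Write $N$ for its exterior, $T$ for the boundary torus, $G=\pi_1N$, and $P\subset G$ for the peripheral subgroup. Bae, Kim and Oh [BKO1] give $M\setminus K$ a metric with a cylindrical end and define the wrapped Floer $A_\infty$ algebra $CW^*(K)$ of $\nu^*T\subset T^*(M\setminus K)$. Its quasi-isomorphism type is an invariant of $K$. Its cohomology is their *knot Floer algebra* $HW^*(\partial_\infty(M\setminus K))$.

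### Previous results

The strongest results on this invariant that I know of are those of [BKO2]. They concern the reduced complex, obtained by discarding the constant chords.

- For a hyperbolic knot, the reduced operations $\widetilde{\mathfrak m}^d$ vanish for $d\ne2$. The reduced cohomology is free on the geodesic cords of a horotorus (Theorems 1.2 and 1.3).
- For a torus knot, the reduced cohomology groups are computed (Theorem 1.7).
- The product is left open. Conjecture 1.6 proposes that Floer triangles correspond bijectively to geodesic triangles.

There are also general results on cotangent bundles. Over a closed base, conormal Floer homology is the homology of a path space [APS], and the wrapped category is described by chains on the based loop space [ASc, A1, A2]; compare [BCT]. Ganatra, Pardon and Shende [GPS] allow a noncompact base, with a different definition of the category. A comparison of the two definitions is stated in [BKO1] only as an expectation, and we do not assume one.

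### New results

**Standing assumption.** The exterior $N$ is irreducible and $\partial N$ is incompressible.

This holds for every nontrivial knot in $S^3$ and every hyperbolic knot in any $M$. Call $K$ *twisted* if some nontrivial element of $P$ is conjugate in $G$ to its inverse.

**Theorem A.** *Let $k$ be a commutative ring. The full $A_\infty$ algebra $CW^*(K)\otimes k$ is formal if and only if $K$ is untwisted or $2$ is invertible in $k$. In particular, $CW^*(K)$ is formal over $\mathbb Z$ for every hyperbolic knot and for every nontrivial knot in $S^3$.*

Twisted knots exist. One is the knot in $S^2\times S^1$ traced by two antipodal points of the equator as they rotate through the angle $\pi$. Its exterior is the twisted $I$-bundle over the Klein bottle. Section 5 extends Theorem A to links.

For sets $\Delta_1,\Delta_0$, let $A(\Delta_1,\Delta_0)$ be the graded ring with the following $\mathbb Z$-basis:

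- $1$ in degree $0$;
- $\xi$, $\eta$ and $a_g$ for $g\in\Delta_1$, in degree $1$;
- $\xi\eta$ and $b_g$ for $g\in\Delta_1\sqcup\Delta_0$, in degree $2$.

The only nonzero products of basis elements of positive degree are
$$\xi\eta=-\eta\xi,\qquad \xi a_g=-a_g\xi=b_g .$$

**Theorem B.** *Let $K$ be untwisted, and let $V$ be the JSJ piece of $N$ containing $\partial N$. Then $CW^*(K)$ is quasi-isomorphic to the ring in the following table. The three rings are pairwise non-isomorphic.*

| Peripheral piece | Algebra | Knots in $S^3$ |
|---|---|---|
| $V=N$, Seifert fibred | $A(\mathbb N,\emptyset)$ | torus knots |
| $V\ne N$, Seifert fibred | $A(\mathbb N,\mathbb N)$ | cable and composite knots |
| $V$ hyperbolic | $A(\emptyset,\mathbb N)$ | all other nontrivial knots |

Thus the invariant detects the class of torus knots, and the class of cable or composite knots. On the other hand, all hyperbolic knots have the same invariant, even at the $A_\infty$ level.

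**Theorem C.** *Let $K$ be hyperbolic and $T$ an embedded horotorus. Let $c^0,c^1,c^2$ be nonconstant geodesic cords of $T$, of lengths $\ell_0,\ell_1,\ell_2$, with*
$$e^{\ell_0/2}>\cosh\frac{\ell_1-\ell_2}{2}.\tag{1}$$
*Then there is no Floer triangle with inputs $c^1,c^2$ and output $c^0$ for the hyperbolic kinetic energy and the Sasaki almost complex structure. Consequently [BKO2, Conjecture 1.6] fails for every hyperbolic knot.*

**Conventions.** We use the Maslov grading, in which the unit has degree $0$ and $\mu^d$ has degree $2-d$. In [BKO2] a nonconstant chord is instead graded by its Morse index $j$; its Maslov degree is $2-j$. After this translation, Theorem B recovers the groups computed there. For knots, our results hold for every spin structure on $\nu^*T$.

Section 2 replaces $CW^*(K)$ by an explicit dg algebra of matrices over $\mathbb ZG$. The idea that the invariant should be accessible through topology was suggested by Viterbo; see [BKO2, Remark 1.9]. Sections 3 and 4 analyse the dg algebra. The proof of Theorem C, in Section 6, is independent of the rest.

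## 2. An algebraic model

Let $\Lambda(e_1,e_2)$ be the exterior algebra on generators of degree $-1$. Put $\xi=\partial/\partial e_1$ and $\eta=\partial/\partial e_2$. These are anticommuting operators of degree $1$ and square zero. For a ring $R$ with commuting elements $x,y$, define the dg algebra
$$E(R)=R\otimes\operatorname{End}\Lambda(e_1,e_2),\qquad d=[x\xi+y\eta,\,\cdot\,].$$
It is the endomorphism algebra of the Koszul complex of $x,y$.

**Theorem 2.1.** *Let $h_0,m_0$ be any basis of $P\cong\mathbb Z^2$. There are elements $h=\pm h_0$ and $m=\pm m_0$ of $\mathbb ZG$ such that $CW^*(K)$ is quasi-isomorphic to $E(\mathbb ZG)$, with $x=h-1$ and $y=m-1$.*

### 2.1. Setting and quoted results

Let $Y$ be an oriented Riemannian 3-manifold, closed or with cylindrical ends. On $T^*Y$, let $\theta$ be the canonical one-form and $H=\frac12|p|^2$. We consider finitely many exact Lagrangians that are conical at infinity and lie over a compact subset of $Y$. They are given a small generic perturbation so that all chords are nondegenerate; see [A1, §3] and [BKO2, §2].

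The operations $\mu^d$ count solutions of
$$(du-X_{H_\Sigma}\otimes\beta)^{0,1}_{J_\Sigma}=0$$
on discs $\Sigma$ with $d$ inputs and one output, with the one-forms and Liouville rescalings of [BKO1]. The cohomological units are defined in the same way, with $d=0$ and $\beta$ subclosed.

The data $(H_\Sigma,J_\Sigma)$ are generic perturbations of the *Sasaki data*, which consist of $H$ and the rescaled Sasaki structure. We require three things:

- $H_\Sigma=H$ on the strip-like ends and for large $|p|$;
- $J_\Sigma$ is of contact type for large $|p|$, meaning that $\theta\circ J_\Sigma$ is a multiple of $dH$;
- the perturbation vanishes far out in the cylindrical ends.

We use the standard transversality, gluing and orientation theory [Se, A1]. We take as given that the resulting algebra $CW^*(K)$ is independent, up to quasi-isomorphism, of the cylindrical metric and the auxiliary choices [BKO1, Theorems 1.1 and 1.3; BKO2, Appendix A]. Lemma 2.2 below supplies the compactness estimate for all the data we use.

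We need three further theorems.

**(L)** (Leeb [Le, Theorems 3.2 and 3.3].) A compact orientable irreducible 3-manifold with nonempty incompressible toral boundary has a smooth nonpositively curved metric that is a flat product near the boundary.

**(F)** (Abbondandolo–Schwarz [ASc]; Abouzaid [A1, Theorem 1.1].) For a closed oriented 3-manifold $Q$ and a cotangent fibre $F$, there is an equivalence $CW^*(F,F)\simeq C_{-*}(\Omega Q)$. It respects homotopy classes of loops.

**(G)** (Abouzaid [A2, Theorem 1.1].) For such $Q$, the fibre generates the wrapped Fukaya category of $T^*Q$.

No background class is needed, because $w_2(Q)=0$.

If $Y$ is complete and nonpositively curved, each $g\in\pi_1Y$ contains exactly one geodesic loop. That loop is nondegenerate of index $0$. So $CW^*(F,F)$ is an ordinary ring in degree $0$, with basis $\{\gamma_g\}$. If $Y$ is also closed, (F) says that the signs of the generators can be chosen so that $\gamma_g\gamma_{g'}=\gamma_{gg'}$.

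### 2.2. Locality

Call a family of complete manifolds $Y_n$ with Floer data *uniform* if the following hold.

- All $Y_n$ contain a fixed neighbourhood of a compact set $B$. The Lagrangians are fixed and lie over $B$. The one-forms and rescalings do not depend on $n$.
- The $Y_n$ have uniformly bounded geometry.
- For each $d$ and $r$, the data on discs with at most $d$ inputs are $C^\infty$-bounded on $\{|p|\le r\}$, uniformly in $n$. The threshold for "large $|p|$" is also independent of $n$.

**Lemma 2.2.** *For a uniform family and given $d,\ell$, there is a constant $\rho$, independent of $n$, with the following property. Every solution with at most $d$ inputs, each of length at most $\ell$, projects into the $\rho$-neighbourhood of $B$.*

*Proof.* All bounds below are independent of $n$ and of the solution.

A chord of length $l$ has action $-l^2/2+O(1)$. The energy identity therefore bounds both the energy of the solution and the length of its output. Each solution converges at its ends, so it has relatively compact image. The integrated maximum principle [AS, Lemma 7.2] then gives a bound $|p|\le r$.

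Give the domains the usual metrics, with flat strips of width one on the ends and thin parts, and with thick parts varying in a compact family. These metrics have bounded geometry, and every point is within a bounded distance of $\partial\Sigma$. The boundary projects into $B$. It therefore suffices to bound $|du|$.

If $|du|$ were unbounded, rescaling would produce a nonconstant pseudoholomorphic plane or half-plane $v$ of finite energy. Its image would lie in $\{|p|\le r\}\subset T^*Y_\infty$, where $Y_\infty$ is a pointed limit of the $Y_n$. In the half-plane case, its boundary would lie on a rescaled copy of one of the Lagrangians.

Finite energy gives radii $R_j\to\infty$ for which the images of the circles, or semicircles, of radius $R_j$ have length tending to zero. The form $\theta$ is bounded on $\{|p|\le r\}$. Its primitive on the Lagrangian is uniformly continuous there. By Stokes' theorem, the area of $v$ inside radius $R_j$ tends to zero. Hence $v$ is constant, a contradiction. ∎

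### 2.3. Proof of Theorem 2.1

Choose a metric on $N$ as in (L), and let $T^2$ be its flat boundary.

**Step 1: a flat model.** In $T^2\times(\mathbb R/10\mathbb Z)$, let $L$ be the perturbed conormal of $T^2\times\{0\}$. Let $F$ be the fibre over a point of $T^2\times\{1\}$. Let $\mathcal C$ be the wrapped category on these two objects.

Both objects lie over $B=T^2\times[-1,1]$. Each chord therefore has a winding number around the last circle, and the operations add winding numbers. The chords of winding number zero span a subcategory $\mathcal C_0$. This is the category defined on the cover $T^2\times\mathbb R$ by the pulled-back, periodic Floer data. By (F),
$$\mathcal C_0(F,F)=\mathbb ZP,\qquad \mathcal C(F,F)=\mathbb ZP[z^{\pm1}],$$
where $z$ has winding number one.

In $T^2\times\mathbb R$ there is exactly one chord from $F$ to $L$. After shifting $L$, we have $\mathcal C_0(F,L)=\mathbb Z$ in degree $0$. The group $P$ acts on it by signs. Choose $h=\pm h_0$ and $m=\pm m_0$ to act by $1$, and form the twisted complex
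$$\mathcal K=\bigl(\Lambda(e_1,e_2)\otimes F,\ (h-1)\xi+(m-1)\eta\bigr).$$
Then $\hom_{\mathcal C_0}(F,\mathcal K)$ is the Koszul resolution of the module $\mathcal C_0(F,L)$. Since $\mathcal K$ is built from $F$, the Yoneda lemma gives a closed morphism $\phi:\mathcal K\to L$ that induces the augmentation of this resolution.

The complex $\hom_{\mathcal C}(F,\operatorname{Cone}\phi)$ splits by winding number, and its part of winding number zero is acyclic. Composition with $z$ identifies the cohomologies of consecutive parts. So the whole complex is acyclic, and (G) shows that $\phi$ is invertible in $H^0\operatorname{Tw}\mathcal C$.

Taking components of winding number zero, we obtain morphisms $\psi,\alpha,\alpha'$ in $\operatorname{Tw}\mathcal C_0$ with
$$\mu^1\phi=0,\quad\mu^1\psi=0,\quad \mu^2(\psi,\phi)=1_{\mathcal K}+\mu^1\alpha,\quad \mu^2(\phi,\psi)=1_L+\mu^1\alpha'.\tag{2}$$
These equations, the Maurer–Cartan equation of $\mathcal K$, and the unit cocycles involve only finitely many chords and finitely many operations.

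**Step 2: moving the isomorphism into the knot complement.** Let
$$Y_n=N\cup\bigl(T^2\times[-10n,\infty)\bigr).$$
This is $M\setminus K$ with a nonpositively curved cylindrical metric. Place $F$ and $L$ over $B$ as before. We may assume that the perturbation of $L$ was chosen generic for all the $Y_n$.

Let $s$ be the cylinder coordinate. Use the periodic data of Step 1 over $|s|\le10n-2$, and the Sasaki data outside $|s|<10n-1$. In between, interpolate using translates of fixed cut-off functions. Interpolate the Hamiltonians linearly, and the almost complex structures along geodesics in the space of compatible structures. This preserves the contact type and consistency conditions.

By periodicity, the $Y_n$ together with $T^2\times\mathbb R$ form a uniform family. By Lemma 2.2, for large $n$ all solutions with the finitely many inputs used in Step 1 lie over $|s|<10n-2$, both in $Y_n$ and in $T^2\times\mathbb R$. These moduli spaces therefore coincide, together with their linearized operators and orientations.

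Fix such an $n$ and put $Y=Y_n$. Perturb the data slightly, over a compact subset of $Y$, to make all other moduli spaces regular. This does not change our finitely many regular counts.

So $\mathcal K$ is a twisted complex in the category of $T^*Y$, and (2) holds there. Hence $L\cong\mathcal K$, and
$$CW^*(K)\simeq\hom(\mathcal K,\mathcal K)=E(R),\qquad R=CW^*_{T^*Y}(F,F).$$
Here $R$ is a ring in degree $0$ with basis $\{\gamma_g\}_{g\in G}$, and $h=\pm\gamma_{h_0}$, $m=\pm\gamma_{m_0}$.

**Step 3: identifying $R$.** For large $j$, let $Q_j$ be the double of $Y\setminus\{s>j\}$. It is closed and nonpositively curved. It retracts onto either half, so $G$ injects into $\pi_1Q_j$. Extend the Floer data from one half by the Sasaki data. Then $Y$ and the $Q_j$ form a uniform family.

Let $\Phi\subset G$ be finite. By Lemma 2.2, the products $\gamma_g\gamma_{g'}$ with $g,g'\in\Phi$ agree in $T^*Y$ and $T^*Q_j$ for large $j$. By (F), there is $\sigma\in\{\pm1\}^G$ such that in $R$
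$$(\sigma_g\gamma_g)(\sigma_{g'}\gamma_{g'})=\sigma_{gg'}\gamma_{gg'}\qquad(g,g'\in\Phi).$$
Since $\{\pm1\}^G$ is compact, one $\sigma$ works for all $g,g'\in G$. Thus $R\cong\mathbb ZG$, with $\gamma_g\mapsto\pm g$. ∎

Both algebras in Theorem 2.1 are complexes of free abelian groups. It follows that $CW^*(K)\otimes k\simeq E(kG)$ for every $k$.

## 3. Peripheral double cosets

Call $N$ *exceptional* if it is the twisted $I$-bundle over the Klein bottle. In that case
$$G=\langle h_0,g\mid gh_0g^{-1}=h_0^{-1}\rangle,\qquad P=\langle h_0,\ m_0=g^2\rangle,$$
and $K$ is twisted. The next lemma is a standard consequence of JSJ theory; compare [HW].

**Lemma 3.1.** *Suppose $N$ is not exceptional, and let $g\in G\setminus P$.*

1. *Suppose $V$ is Seifert fibred, with regular fibre $h_0\in P$, and $g\in\pi_1V$. Then $P\cap gPg^{-1}=\langle h_0\rangle$ and $gh_0g^{-1}=h_0^{\epsilon(g)}$, where $\epsilon$ is the orientation character of the base orbifold.*
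2. *In all other cases $P\cap gPg^{-1}=1$.*

*Let $\Delta_1$ and $\Delta_0$ be sets of representatives for the double cosets $PgP\ne P$ in these two cases. Then $\Delta_1$ is infinite if $V$ is Seifert fibred and empty otherwise. The set $\Delta_0$ is empty if $N$ is Seifert fibred and infinite otherwise.*

*Proof.* A nontrivial element of $P\cap gPg^{-1}$ gives an essential map of an annulus into $(N,\partial N)$, with spanning arc $g$. By the enclosing theorem of Jaco–Shalen and Johannson [JS, Jo], such a map is homotopic, as a map of pairs, into a Seifert piece. Hence $V$ is Seifert fibred and $g\in\pi_1V$. This proves part 2.

For part 1, note that $V$ is not a solid torus, $T^2\times I$, or the exceptional manifold. Its base orbifold is therefore hyperbolic, with geodesic boundary. The group $P/\langle h_0\rangle$ and its conjugate by $g$ are the stabilizers of two distinct boundary geodesics of the universal cover of the base. These stabilizers intersect trivially. The formula for $gh_0g^{-1}$ holds because $V$ is orientable.

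The assertions about emptiness follow. We prove the assertions about infinitude by exhibiting unbounded functions on double cosets.

Suppose $V$ is Seifert fibred. Take distinct lifts $\lambda,\lambda'$ of the boundary curve below $\partial N$, and let $c$ generate the stabilizer of $\lambda$. Then $\operatorname{dist}(\lambda',c^j\lambda')\to\infty$. So $\operatorname{dist}(\lambda,g\lambda)$ is unbounded on $\Delta_1$.

If $N$ is hyperbolic, the same argument with horospheres shows that $\Delta_0$ is infinite.

If $V\neq N$, consider the Bass–Serre tree of the JSJ decomposition. It is unbounded, since every vertex has valence at least two, and $G$ acts cocompactly. Let $v$ be the vertex stabilized by $\pi_1V$. Then $\operatorname{dist}(v,gv)$ is unbounded and depends only on $PgP$. It is positive only when $g\notin\pi_1V$, so $\Delta_0$ is infinite. ∎

By the lemma, a non-exceptional $K$ is twisted exactly when $\epsilon(g)=-1$ for some $g\in\Delta_1$. Equivalently, $V$ is Seifert fibred over a nonorientable base. The preimage of a one-sided simple closed curve in the base is then a Klein bottle. So every twisted exterior contains an embedded Klein bottle, and knots in $S^3$ are untwisted. Hyperbolic knots are untwisted because $\Delta_1=\emptyset$.

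## 4. Proofs of Theorems A and B

If $V$ is Seifert fibred, take $h_0$ in Theorem 2.1 to be the fibre, which is primitive in $P$. In the exceptional case use the basis displayed in Section 3. The signs in $h=\pm h_0$ and $m=\pm m_0$ do not affect the relations $gh=h^{\epsilon(g)}g$.

The cohomology of $E(kG)$ will turn out to be free over $k$. Formality can therefore be tested either by a zigzag of quasi-isomorphisms or by one $A_\infty$ quasi-isomorphism out of the cohomology.

### 4.1. Cohomology

We begin with one variable. For a $k[t^{\pm1}]$-bimodule $U$, let $E_1(U)=U\otimes\operatorname{End}\Lambda(e_1)$, with differential $[(t-1)\xi,\cdot\,]$. We write its elements as $2\times2$ matrices, so that
$$\xi=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad d\operatorname{diag}(u,v)=\bigl((t-1)v-u(t-1)\bigr)\xi .$$

**Lemma 4.1.**

1. *If $U$ is the free bimodule on $g$, then $H^*E_1(U)$ has basis $g\xi$.*
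2. *Suppose $U=k[t^{\pm1}]g$, with $gt=t^\epsilon g$. Put $\hat g=\operatorname{diag}(g,g)$ if $\epsilon=1$, and $\hat g=\operatorname{diag}(-gt^{-1},g)$ if $\epsilon=-1$. Then $H^*E_1(U)$ has basis $\hat g$ and $\xi\hat g=g\xi$. Moreover $[\hat g\xi]=\epsilon[g\xi]$.*

*Proof.* In part 1, the complex is the tensor product over $k$ of the Koszul resolution of $k$ and its $k[t^{\pm1}]$-dual. These have cohomology $k$, in degrees $0$ and $1$ respectively.

In part 2, first take $U=k[t^{\pm1}]$. The cohomology is $\operatorname{Ext}_{k[t^{\pm1}]}(k,k)$, with basis $1,\xi$. In general, the formula for $d$ shows that $\hat g$ is closed. Right multiplication by $\hat g$ is then an isomorphism $E_1(k[t^{\pm1}])\to E_1(U)$. The last assertion holds because $t$ acts by $1$ on cohomology. ∎

The complex $E(kG)$ is the direct sum of subcomplexes indexed by the double cosets. Put
$$U_g=k[\langle h_0\rangle g\langle h_0\rangle],\qquad W_g=k[\langle m_0\rangle g\langle m_0\rangle].$$
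By Section 3, in every case $k[PgP]\cong U_g\otimes_kW_g$ as a bimodule over $k[h^{\pm1}]\otimes k[m^{\pm1}]$. The corresponding summand of $E(kG)$ is $E_1(U_g)\otimes E_1(W_g)$, with $\eta$ in place of $\xi$ in the second factor. Matrices below always refer to the first factor.

Lemma 4.1 and the Künneth formula give a basis of $H^*E(kG)$. If $N$ is not exceptional, the basis is represented by
$$1,\ \xi,\ \eta,\ \xi\eta,\qquad a_g=\hat g\eta\ \ (g\in\Delta_1),\qquad b_g=g\xi\eta\ \ (g\in\Delta_1\sqcup\Delta_0).\tag{3}$$
In cohomology, $\xi a_g=b_g$ and $a_g\xi=-\epsilon(g)b_g$. Every other product of $a_g$ or $b_g$ with a basis element of positive degree vanishes already at chain level, because $\xi^2=\eta^2=0$.

If $N$ is exceptional, the cohomology is
$$\Lambda(\xi,\eta)\oplus\Lambda(\xi,\eta)\hat g,\qquad [\hat g\xi]=-[\xi\hat g],\quad \hat g\eta=\eta\hat g.\tag{4}$$

### 4.2. Untwisted knots

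If $K$ is untwisted, then $a_g=g\eta$ for all $g\in\Delta_1$. The cocycles (3) then span a subalgebra of $E(kG)$ with zero differential, isomorphic to $A(\Delta_1,\Delta_0)\otimes k$. Its inclusion is a quasi-isomorphism. This proves formality in the untwisted case.

The vanishing of products here is an algebraic form of a familiar fact in string topology: families of paths with disjoint sets of endpoints have zero product (see, for example, [HiW] for loops).

**Proof of Theorem B.** The first two columns of the table follow from the above and Lemma 3.1.

For a nontrivial knot in $S^3$, the piece $V$ is Seifert fibred exactly when $K$ is a torus, cable or composite knot [HW, Corollary 2 and Theorem 3]. Here, as in [HW], a cable has nontrivial companion. It is classical that the whole exterior is Seifert fibred exactly for torus knots. This gives the third column.

Among the three rings, only $A(\emptyset,\mathbb N)$ has finite rank in degree $1$, and only $A(\mathbb N,\emptyset)$ is generated in degree $1$. ∎

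### 4.3. Formality when 2 is invertible

The point is to replace $x=h-1$ by
$$x'=\frac{h-1}{h+1},$$
which changes sign when $h$ is inverted. Whenever $1+h$ is invertible, conjugation by $\operatorname{diag}(1,1+h)$ changes $x\xi+y\eta$ into $x'\xi+y\eta$.

**The non-exceptional case.** Put $C=k[h^{\pm1}]$ and $U=C\oplus\bigoplus_{g\in\Delta_1\sqcup\Delta_0}U_g$. Consider
$$\mathcal B=E_1(C)\oplus E_1(U)\eta\subset E(kG).$$
Since $y$ commutes with $C$ and $\eta^2=0$, the operator $[y\eta,\cdot\,]$ vanishes on $\mathcal B$. So $\mathcal B$ is a dg subalgebra, and it is a square-zero extension of $E_1(C)$. By Lemma 4.1 its cohomology has basis (3). The inclusion is therefore a quasi-isomorphism.

Put $C'=C[(1+h)^{-1}]$ and $U'=C'\otimes_CU\otimes_CC'$. Form the corresponding square-zero extension
$$\mathcal B'=E_1(C')\oplus E_1(U')\eta .$$
Localization is exact, and $1+h$ acts on $H^*\mathcal B$ by $2$ from either side. Hence $\mathcal B\to\mathcal B'$ is a quasi-isomorphism.

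In $\mathcal B'$, replace $x$ by $x'$ as above. For $g\in\Delta_1$ we have $gx'=\epsilon(g)x'g$, so $\operatorname{diag}(\epsilon(g)g,g)$ is closed. As in Lemma 4.1, the elements
$$1,\ \xi,\ \eta,\ \xi\eta,\qquad \operatorname{diag}(\epsilon(g)g,g)\,\eta\ \ (g\in\Delta_1),\qquad g\xi\eta\ \ (g\in\Delta_1\sqcup\Delta_0)$$
represent a basis of the cohomology. Their span is a subalgebra with zero differential, which proves formality.

**The exceptional case.** Write $kG=S\oplus Sg$ with $S=kP$. Conjugation by $g$ sends $x$ to $-x/(1+x)$ and fixes $y$. It therefore extends to $\widehat S=k[[x,y]]$, and we get a ring $\widehat R=\widehat S\oplus\widehat Sg$.

The sequence $x,y$ is regular in both $S$ and $\widehat S$, with quotient $k$. So $E(S)\to E(\widehat S)$ is a quasi-isomorphism. Since $E(kG)=E(S)\oplus E(S)\hat g$, and similarly for $\widehat R$, so is $E(kG)\to E(\widehat R)$.

The element $1+h=2+x$ is invertible in $\widehat S$, so we may replace $x$ by $x'$. The binomial series $(1+y)^{-1/2}$ has coefficients in $\mathbb Z[1/2]$ and is central in $\widehat R$. Put
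$$\sigma=(1+y)^{-1/2}\operatorname{diag}(-g,g).$$
Then
$$d\sigma=0,\qquad\sigma^2=m^{-1}g^2=\pm1,\qquad \sigma\xi=-\xi\sigma,\qquad\sigma\eta=\eta\sigma .$$
Thus $\Lambda(\xi,\eta)\oplus\Lambda(\xi,\eta)\sigma$ is a subalgebra with zero differential. Its inclusion into $E(\widehat R)=E(\widehat S)\oplus E(\widehat S)\sigma$ is a quasi-isomorphism.

### 4.4. Non-formality

Suppose $K$ is twisted and $2$ is not invertible in $k$. Both $E(kG)$ and its cohomology are bounded complexes of free modules. A quasi-isomorphism between them would remain one after passing to a residue field of characteristic $2$. So we may assume that $k$ is such a field.

Write $A=H^*E(kG)$. We recall Kadeishvili's obstruction [Ka]. Choose a linear map $f^1$ sending each class to a representing cocycle. Choose a bilinear map $f^2$ with
$$df^2(u,v)=f^1(u)f^1(v)+f^1(uv).$$
Put
$$\mu^3(u,v,w)=\bigl[f^1(u)f^2(v,w)+f^2(u,v)f^1(w)+f^2(uv,w)+f^2(u,vw)\bigr].$$
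If $E(kG)$ is formal, then $\mu^3$ is a Hochschild coboundary. That is,
$$\mu^3(u,v,w)=u\varphi(v,w)+\varphi(uv,w)+\varphi(u,vw)+\varphi(u,v)w\tag{5}$$
for some $\varphi:A\otimes A\to A$ of degree $-1$.

Choose a double coset representative $g$ with $gh=h^{-1}g$. Put $a=\hat g\eta$ and $b=g\xi\eta$, and consider
$$\kappa=\mu^3(\xi,\xi,a)+\mu^3(\xi,a,\xi)+\mu^3(a,\xi,\xi).$$
By (3) or (4), the classes $\xi$ and $a$ commute with every element of $A^1$, and $\xi^2=0$. If we substitute (5) into $\kappa$, the terms containing $\xi^2$ vanish and all other terms cancel in pairs. So formality implies $\kappa=0$.

Now compute $\kappa$, using the basis of cocycles in (3) or (4) to define $f^1$. Put $c=\operatorname{diag}(0,g)\eta$. At chain level,
$$\xi^2=\xi b=b\xi=0,\qquad \xi a=b,\qquad a\xi+b=(gh^{-1}+g)\xi\eta=xg\,\xi\eta=dc .$$
We may therefore take $f^2(a,\xi)=c$, and take $f^2=0$ on the pairs $(\xi,\xi)$, $(\xi,a)$, $(\xi,b)$ and $(b,\xi)$. This gives
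$$\kappa=[\xi c+c\xi]=[g\xi\eta]=b\ne0 .$$
So $E(kG)$ is not formal. This completes the proof of Theorem A. ∎

A similar dependence on the prime $2$ is known for the Floer algebra of the equator in $S^2$ [To, Sm].

## 5. Links

For a link, $T=\bigsqcup_iT_i$, and $CW^*(K)$ is the endomorphism algebra of $\bigoplus_i\nu^*T_i$. Call the link twisted if a nontrivial element of some peripheral subgroup $P_i$ is conjugate to its inverse.

**Theorem 5.1.** *Let $K$ be a link whose exterior is irreducible with incompressible boundary. For suitable gradings and spin structures on the $\nu^*T_i$, the algebra $CW^*(K)\otimes k$ is formal if and only if $K$ is untwisted or $2$ is invertible in $k$. In particular, it is formal over $\mathbb Z$ for every nonsplit link in $S^3$ with at least two components.*

*Proof.* We may assume there are at least two components. Carry out Steps 1 and 2 of §2.3 in each end, with a fibre $F_i$ over a point $q_i$.

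Abouzaid's functor [A1] takes values in the path category and sends $F_i$ to $q_i$. It is fully faithful [A2]. Step 3 therefore identifies $\bigoplus_{i,j}CW^*(F_j,F_i)$ with $\mathbb Z\Gamma$, where $\Gamma$ is the fundamental groupoid on the points $q_i$.

Changing the spin structure on $\nu^*T_i$ by a class in $H^1(T_i;\{\pm1\})$ multiplies the sign character of Step 1 by that class. Choose the spin structures so that all signs in Theorem 2.1 are positive. Then $CW^*(K)\simeq E(\mathbb Z\Gamma)$, with $h=\sum h_i$ and $m=\sum m_i$ for any bases $h_i,m_i$ of the $P_i$.

If $N=T^2\times I$, choose matching bases. Then $E(k\Gamma)=\operatorname{Mat}_2E(k\mathbb Z^2)$, which is formal.

Otherwise, let $h_i$ be the fibre whenever $T_i$ lies in a Seifert piece. Orient the fibres coherently on each piece with orientable base. The proof of parts 1 and 2 of Lemma 3.1 does not use connectedness of the boundary. So for a non-peripheral path $g$ from $q_j$ to $q_i$, there are two possibilities:

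- $P_i\cap gP_jg^{-1}=1$;
- $P_i\cap gP_jg^{-1}=\langle h_i\rangle$ and $gh=h^{\epsilon(g)}g$.

If $K$ is untwisted, every $\epsilon(g)$ is $1$.

Sections 4.1–4.3 now apply, with one copy of $\Lambda(\xi,\eta)$ for each component and with $C=\bigoplus_ik[h_i^{\pm1}]$. In §4.4, take $g$ to be a loop at some $q_i$ that inverts $h_i$. Then $\xi$ and $a$ still commute with $A^1$, and the computation of $\kappa$ is unchanged. ∎

## 6. Floer triangles: proof of Theorem C

We use the conventions of [BKO2, §7]. A Floer triangle is a map $v=(q,p)$, defined on a disc $\Sigma$ with three boundary punctures and with boundary on $\nu^*T$, that solves $(dv-X_H\otimes\beta)^{0,1}=0$ for the Sasaki structure. Identify vectors with covectors. In a holomorphic coordinate $\tau+it$, the equation is
$$\partial_\tau q-\nabla_tp=\beta_\tau p,\qquad \nabla_\tau p+\partial_tq=\beta_tp.\tag{6}$$
On each strip-like end, $\beta$ is a positive multiple of $dt$. The map converges to the two inputs as $\tau\to-\infty$, and to the output as $\tau\to+\infty$.

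Suppose such a triangle exists. Lift it to the upper half-space, with coordinates $(x,y,z)$. The three boundary arcs $\partial_0,\partial_1,\partial_2$ map to the conormals of distinct horospheres $S_0,S_1,S_2$. Label them so that $c^1$ runs from $S_0$ to $S_1$, $c^2$ from $S_1$ to $S_2$, and $c^0$ from $S_0$ to $S_2$.

**Normalization.** Arrange that $S_1=\{z=1\}$, and that $S_0$ and $S_2$ are centred at $(x_0,0,0)$ and $(x_2,0,0)$ with $x_0<x_2$. Their Euclidean diameters are $e^{-\ell_1}$ and $e^{-\ell_2}$. The distance formula for horospheres gives
$$(x_2-x_0)^2=e^{\ell_0-\ell_1-\ell_2}.$$
So (1) says that $x_2-x_0$ exceeds the sum of the two Euclidean radii. There is therefore an open interval of numbers $s$ such that $x<s$ on $S_0$ and $x>s$ on $S_2$. By Sard's theorem, choose such an $s$ that is a regular value of $x\circ q|_{\partial_1}$.

**An auxiliary function.** The functions $f=1/z$ and $f=x/z$, which [BKO2] uses for maximum principles, both satisfy $\nabla df=f\langle\cdot,\cdot\rangle$. Put
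$$w_f=f(q)+i\,df(p),\qquad \vartheta=\langle p,dq\rangle .$$
Then $d(df(p))=df(\nabla p)+f\vartheta$, and (6) gives
$$(\partial_\tau+i\partial_t)w_f=(\beta_\tau+i\beta_t)\operatorname{Im}w_f+i(\vartheta_\tau+i\vartheta_t)\operatorname{Re}w_f .$$
The right side has the form $\alpha_1w_f+\alpha_2\overline{w_f}$, with smooth coefficients that do not depend on $f$.

In canonical coordinates, $w_{1/z}=1/z-ip_z$, which never vanishes, and $w_{x/z}=xw_{1/z}+izp_x$. Define
$$\zeta=\frac{w_{x/z}}{w_{1/z}}-s=x-s+\frac{iz^2p_x}{1-izp_z}.$$
By the quotient rule,
$$(\partial_\tau+i\partial_t)\zeta=\alpha_2\,\frac{\overline{w_{1/z}}}{w_{1/z}}\,(\bar\zeta-\zeta).\tag{7}$$
Also $\operatorname{Im}\zeta=z^2p_x/(1+z^2p_z^2)$. So $\zeta$ is real exactly where $p_x=0$, and there $\zeta=x-s$.

**Boundary values.** Compactify $\Sigma$ to a hexagon by adding an interval at each end. The function $\zeta$ extends continuously. In counterclockwise order the sides are $c^1,\partial_0,c^0,\partial_2,c^2,\partial_1$. On the first five sides we have the following.

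| Side | Geometry | Values of $\zeta$ |
|---|---|---|
| $c^1$ | $p_x=0$, $x=x_0$ | a negative constant |
| $\partial_0$ | $x<s$ | not in $[0,\infty)$ |
| $c^0$ | $p_x>0$ | in the open upper half-plane |
| $\partial_2$ | $x>s$ | not in $(-\infty,0]$ |
| $c^2$ | $p_x=0$, $x=x_2$ | a positive constant |

Hence $\zeta$ has no zero on these five sides, and its argument changes by exactly $-\pi$ along them.

On $\partial_1$ we have $p_x=0$. So $\zeta$ is real there, and by (7) its differential is complex linear there. By the choice of $s$, there are finitely many zeros on $\partial_1$, say $n$, and $d\zeta\ne0$ at each. Remove a small half-disc around each of them. Each new semicircle is traversed clockwise and changes the argument by $-\pi$. The remaining segments of $\partial_1$ do not change it.

The total change of argument around the resulting domain is therefore
$$-\pi-n\pi<0 .$$
But by (7) and the Carleman similarity principle [MS, §2.3], the interior zeros of $\zeta$ are isolated and have positive index. The total change of argument must then be nonnegative. This contradiction shows that no triangle exists.

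Finally, take any three distinct lifts of $T$. Their centres span an ideal geodesic triangle whose edges contain three cords. Label the horospheres so that $c^0$ is a longest cord. Then $\ell_0\ge|\ell_1-\ell_2|$ and $\ell_0>0$, which imply (1). This triple of cords has a geodesic triangle and no Floer triangle. So the bijection conjectured in [BKO2] does not exist. ∎
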